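\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\capture}[2]{\langle #2\rangle_{#1}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\close}{\mathsf{close}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\bos}{{\triangleright}}
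\newcommand{\eos}{{\triangleleft}}

\title{One-Pass POSIX Submatching in Constant Time per Thread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thompson's algorithm matches an expression of size $m$ against a text of length $n$ in one left-to-right pass, with $O(m)$ time per letter and a number of memory words independent of $n$.
The known forward algorithms that also report POSIX captures need time superlinear in $m$ per letter.
Uezato recently achieved $O(mn)$ total time by scanning the stored text backward.
We show that one forward pass suffices.
Our algorithm takes $O(m)$ worst-case time per letter and $O(m(c+1))$ words for $c$ capture groups, and we prove that this space is optimal for one pass.
The cost of POSIX is in fact constant per active state of the automaton, so POSIX submatching is as fast as the sparse membership test of Bille and G{\o}rtz.
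If the text can be read again, $O(m^{1+\eps})$ words and $O(mn)$ time suffice for every fixed $\eps>0$.
The algorithm keeps its threads in a sorted list with one number between neighbors, and reorders them with a single stack.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\capture{g}{e}$ denote a group that records, under the name $g$, the span matched by $e$. Suppose that a matcher reads \texttt{ab} from left to right against
\[
 \capture{g}{a\mid ab}\,\capture{g'}{b?}.
\]
Which partial match should it favor after the first letter? It has two partial matches, or \emph{threads}, one in each branch. A Perl-style matcher ranks the left branch first, keeps this ranking, and reports $g=[0,1)$. POSIX~\cite{posix} requires $g$ to be as long as possible. The second thread therefore overtakes the first when \texttt{b} arrives, and the answer is $g=[0,2)$.

Let the expression $E$ have $m$ nodes and $c$ captures, let $d\le m$ be the maximum number of its literals that carry the same letter, and let the text $w$ have length $n$. Thompson's simulation~\cite{thompson} reads $w$ once and spends $O(m)$ time on each letter. Pike's variant~\cite{pike,cox} obtains Perl-style captures by keeping the threads in priority order. Work on POSIX submatching has long aimed at a matcher of the same kind~\cite{laurikari,kuklewicz,os,bt}, and the obstacle is that threads overtake one another. Okui and Suzuki~\cite{os} track all pairs of threads, which takes $\Omega(d^2)$ time per letter in the worst case. The bound of Borsotti and Trofimovich~\cite{bt} is also at least quadratic in $m$ (Table~\ref{tab:related}). Uezato~\cite{uezato} gave the first $O(mn)$ algorithm by changing direction. His algorithm starts at the end of the stored text, and it recovers the captures of a match of length $\ell$ in $O(m+\ell)$ further words. Can a forward matcher, which forgets the text as it goes, follow the POSIX rules at Thompson's cost?

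We answer this question for the syntax and semantics of~\cite{uezato}, which Section~\ref{sec:spec} recalls. The three queries are full matching, longest-prefix matching, and leftmost-longest search. The model is a word RAM with words of $\Theta(\log(m+n+2))$ bits. Letters are integers of size $O(m)$, which covers every fixed alphabet.\footnote{This assumption serves only to look up the literals that match a letter. For other alphabets, or for bracket expressions with constant-time tests, a scan finds them in $O(m)$ time per letter. Then $d$ is the maximum number of literals that match one letter.}

\begin{theorem}[One pass]\label{thm:main}
For each of the three queries, a deterministic algorithm preprocesses $E$ in $O(m)$ time, reads $w$ once from left to right in $O(d+1)$ worst-case time per letter, and uses $O(m+dc)$ words. After any prefix of $w$, it can report the POSIX capture vector for that prefix in $O(c+1)$ time.
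\end{theorem}

Often only a few of the $d$ literals are active. Let $S_i$ be the set of active states of the position automaton after $i$ letters. Following Bille and G{\o}rtz~\cite{sparse}, we call $\Delta:=\sum_{i=0}^n(|S_i|+1)$ the \emph{density}. It satisfies $\Delta\le(d+2)(n+1)$.

\begin{theorem}[Constant time per thread]\label{thm:sparse}
Suppose that a simulation of the automaton supplies the sets $S_i$, each in left-to-right order. Then the POSIX capture vector can be computed in the same pass with $O(m+\Delta)$ additional time and $O(m+dc)$ words. With the simulation of~\cite{sparse}, the total time is
\[
 O\Bigl(m+\Delta\log\log\bigl(4+m(n+1)/\Delta\bigr)\Bigr).
\]
With $O(m+\Delta)$ words, the algorithm also outputs the whole POSIX parse, in further time linear in its size.
\end{theorem}

\begin{theorem}[Space]\label{thm:space}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
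\item For all $k,c\ge1$ there is an expression over five letters, with $c$ captures and $O(k+c)$ nodes, that has the following property for all $n\ge(k+c+1)^4$. Every one-pass algorithm that reports its capture vector under full matching, on texts of length at most $n$ and with success probability $2/3$, uses $\Omega(kc\log n)$ bits.
\item If the text is in read-only memory, then for every integer $r\ge1$ the three queries take $O(rm(n+1))$ time and $O(m(c+1)^{1/r})$ words.
\end{enumerate}
\end{theorem}

For $k\ge c$, part~(i) is a lower bound of $\Omega(mc)$ words. It is unconditional and matches Theorem~\ref{thm:main}.

\paragraph{Contributions.}
\begin{itemize}[leftmargin=*,nosep]
\item To our knowledge, Theorem~\ref{thm:main} is the first forward POSIX matcher with $O(m)$ time per letter. It is also the first product-linear one, in either direction, whose number of memory words does not depend on the text.
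\item Theorem~\ref{thm:sparse} reduces POSIX submatching to plain state-set simulation with linear overhead. It replaces $mn$ by the density, up to a doubly logarithmic factor that membership already pays.
\item Theorem~\ref{thm:space} determines the worst-case space of one pass and shows that rereading the text removes almost all of the factor $c$.
\end{itemize}

\paragraph{Key ideas.}
We use the depth-first code of a parse from~\cite{uezato}, and write $\infty$ for every end position that is not yet known. Threads then become strings. The comparison rule of Okui and Suzuki turns out to depend only on the order of two strings and on the number of $\infty$'s in their common prefix (Section~\ref{sec:histories}). In a sorted list, the numbers for neighbors determine the numbers for all pairs. One stack computes the next sorted list without any sorting or pairwise comparison (Section~\ref{sec:step}). Since the list does not refer to captures, these can be updated in batches, at positions where few threads are alive (Section~\ref{sec:captures}).

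\paragraph{Organization.}
Sections~\ref{sec:examples} and~\ref{sec:overview} follow one example, and Section~\ref{sec:spec} fixes the semantics. Sections~\ref{sec:histories}--\ref{sec:captures} prove Theorems~\ref{thm:main} and~\ref{thm:sparse}, with two auxiliary lemmas proved in the appendices. Section~\ref{sec:space} proves Theorem~\ref{thm:space}, and Section~\ref{sec:related} compares earlier work.

\section{Examples: When does one thread overtake another?}\label{sec:examples}

Take $E=X^*$ with $X=a_1\mid a_2a_3$, where the subscripts distinguish three literals for the letter \texttt{a}. POSIX makes the first iteration as long as possible, then the second, and so on.

\paragraph{The thread that stays can win.}
After one letter, the thread at $a_1$ is ahead of the thread at $a_2$, because it took the left branch. To read another letter, the first thread must end its iteration, while the second can stay in it. Both are in the same iteration. The thread that stays makes this iteration longer, and it overtakes.

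\paragraph{The thread that stays can lose.}
After two letters, a thread at $a_3$ is in its first iteration and a thread at $a_2$ is in its second. Again the leading thread must end an iteration while the other can stay. This time the iterations are different, and the first iteration has already decided the comparison. The split $aa/a$ beats $a/aa$, so the order does not change.

\medskip
One number separates the two cases. In the first, the threads share two unfinished matches, of $E$ and of $X$. In the second, they share only the match of $E$.

\section{Technical overview}\label{sec:overview}

\paragraph{One number between neighbors.}
We call the number of shared unfinished matches the \emph{sharing depth} of two threads. Once the threads are sorted, the sharing depth of any two is the minimum over the neighboring pairs between them. The tables of all pairs thus shrink to one list (Table~\ref{tab:trace}).

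\begin{table}[H]
\centering\small
\begin{tabular}{@{}clll@{}}
\toprule
Letters read & Threads, best first & Sharing depths & Order of the next turns\\
\midrule
1 & $a_1,a_2$ & $2$ & $a_2$, then $X$\\
2 & $a_3,a_1,a_2$ & $1,2$ & $X$, then $a_2$\\
3 & $a_1,a_2,a_3$ & $2,1$ & $a_2$, then $X$\\
\bottomrule
\end{tabular}
\caption{The lists for $(a_1\mid a_2a_3)^*$. The nodes $E$, $X$, and $a_2$ have depths $1$, $2$, and $4$.}
\label{tab:trace}
\end{table}

\paragraph{Delaying the turns.}
To reach its next literal, a thread ends some subexpression $f$ and then repeats $f$ or enters its right sibling. We call $f$ the \emph{turn}. A turn belongs to the first thread that can take it. Pike's simulation would take the turn at once. We put it on a stack and leave it there as long as the next thread in the list shares the match of $f$, since that thread might prolong the match. In the first row of Table~\ref{tab:trace}, the turn $X$ has depth $2$ and the sharing depth is $2$, so $X$ waits and $a_2$ goes first. In the second row the sharing depth is $1$, and $X$ is released immediately. Each literal goes to the first released turn that reaches it, and the new threads come out sorted.

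\paragraph{Paying only for the threads.}
The best turn between two literals is determined by their lowest common ancestor. We can therefore run the stack on a tree whose size is linear in the number of old and new threads.

\paragraph{Updating captures in batches.}
Copying a capture vector whenever a thread splits would cost a factor $c$. Instead we log one move per thread and letter, and we apply $O(c)$ moves to a vector in $O(c)$ time. In each window of $c+1$ positions, we do this at the position with the fewest threads. The threads of the window pay for the work.

\section{Specification}\label{sec:spec}

The definitions in this section are those of~\cite[Section~4]{uezato}. Expressions are given as syntax trees over the grammar
\[
 e::=\varnothing\mid\eps\mid a\mid e_0e_1\mid(e_0\mid e_1)\mid e^*\mid e^+\mid e?\mid\capture{g}{e}.
\]
The leaves that carry a letter are \emph{literals}, and captures have distinct names. A node is \emph{nullable} if it matches the empty word. Every node counts as its own ancestor, and its \emph{depth} $D(e)$ is its number of ancestors. Positions in $w$ run from $0$ to $n$. The letter $w[i]$ follows position $i$, and $w[i:j)$ is the text between positions $i$ and $j$.

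\begin{definition}[Parses]
A \emph{parse} is an ordered tree of \emph{visits}, each labelled by a node and an interval. A visit to a literal spans one occurrence of its letter, a visit to $\eps$ is empty, and $\varnothing$ has no visit. For any other visit, the intervals of the children partition its interval in order. A concatenation visits both children, an alternation visits one, and a capture visits its child. A star, plus, or option visits its body any number of times, at least once, or at most once, respectively. If there are two or more such \emph{iterations}, none may be empty.
\end{definition}

\begin{definition}[POSIX parse]
For a parse $T$ that ends at $j$ and has the subtrees $T_1,\dots,T_k$ below its root, put
\[
 \code(T):=\open(j)\ \mathit{tag}\ \code(T_1)\cdots\code(T_k)\ \close .
\]
The tag is $\mathsf L$ or $\mathsf R$ at an alternation, according to the branch, and is absent elsewhere. Order the tokens by $\mathsf R<\mathsf L<\close<\open(0)<\open(1)<\cdots$. The \emph{POSIX parse} of $E$ on an interval is the parse with the lexicographically greatest code.
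\end{definition}

This selects the same parse as the orders of Okui and Suzuki and of Borsotti and Trofimovich~\cite[Lemma~4.4 and Proposition~4.12]{uezato}.

The \emph{template} $\nu_i(e)$ of a nullable node $e$ is the following parse on $[i,i)$. It visits both children of a concatenation, the first nullable branch of an alternation, and the child of a capture. At a repetition it takes one iteration if the body is nullable, and none otherwise. A template visits no node twice. Call a parse \emph{normalized} if all its empty subtrees are templates. The POSIX parse is normalized~\cite[Lemma~4.7]{uezato}.

\begin{definition}[Capture vector]\label{def:vector}
An additional capture $0$ encloses $E$ and reports the whole match. Let $g$ be any other capture, and let $p$ be the nearest capture strictly above it. Then $g$ reports the interval of its last visit if $p$ reports an interval and the last visit to $g$ lies within the last visit to $p$. Otherwise, in particular if it is never visited, $g$ is unset.
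\end{definition}

This is the rule of \texttt{regexec}, in the form of~\cite[Lemma~4.11]{uezato}. Full matching asks for the interval $[0,n)$. Longest-prefix matching asks for the longest matching interval that starts at $0$. Search asks for the longest one among those with the least start. The answer is the capture vector of the POSIX parse on that interval, or failure if no such interval matches.

\section{Comparing histories}\label{sec:histories}

\subsection{Moves and histories}

From now on, nodes are those of $\hat E:=(\bos\,\capture{0}{E})\,\eos$, where the \emph{sentinels} $\bos$ and $\eos$ are literals with two new letters.

Let $u$ be an ancestor of $v$. We say that $v$ \emph{can begin} $u$ if the path from $u$ to $v$ enters the right child of a concatenation only when the left child is nullable. Exchanging left and right defines when $v$ \emph{can end} $u$. Let $\First(u)$ and $\Last(u)$ be the sets of literals that can begin and end $u$. For nodes $u,v,x$ in this order on a downward path,
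\begin{equation}\label{eq:trans}
 x\text{ can end }u\iff x\text{ can end }v\text{ and }v\text{ can end }u,
\end{equation}
and likewise for beginning. We store at each node the least depth of an ancestor that it can begin, and of one that it can end. This takes $O(m)$ time and makes both relations testable in constant time.

A \emph{turn} is a node $f$ that is the left child of a concatenation or the body of a star or plus. In the first case $\nxt(f)$ is the sibling of $f$, and in the second $\nxt(f):=f$. A \emph{move} is a triple $(x,f,y)$ with $f$ a turn, $x\in\Last(f)$, and $y\in\First(\nxt(f))$. The pairs $(x,y)$ joined by a move are the transitions of the position automaton.

We add a token $\open(\infty)$ above all other tokens, and tokens $\start(0)>\start(1)>\cdots$ below all other tokens.

\begin{definition}[Histories]\label{def:history}
The \emph{initial history} at position $s$ has the \emph{tip} $\bos$ and the code
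\[
 \start(s)\ \open(\infty)\ \open(\infty)\ \open(\infty).
\]
If $h$ is a history at position $i$ with tip $x$, and $\mu=(x,f,y)$ is a move, then $h\mu$ is a history at position $i+1$ with tip $y$. Its code arises from the code of $h$ in three steps.
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
\item Keep the first $D(f)-1$ tokens $\open(\infty)$, and change the others to $\open(i)$.
\item \emph{Closing half.} For each node $v$ from $x$ up to $f$, append $\close$. If $v$ is a concatenation reached from its left child, append the code of $\nu_i(\text{right child of }v)$ before this token.
\item \emph{Opening half.} For each node $v$ from $\nxt(f)$ down to $y$, append $\open(\infty)$. After this token, append the tag if $v$ is an alternation, and the code of $\nu_i(\text{left child of }v)$ if $v$ is a concatenation whose right child is on the path.
\end{enumerate}
A history \emph{reads} the letters of its successive tips, other than the sentinels. It is \emph{complete} if its tip is $\eos$.
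\end{definition}

Three facts follow from the definition. First, the tokens $\open(\infty)$ belong to the ancestors of the tip, from the root down. Second, every other opening token in a history at position $i$ is at most $\open(i-1)$. Third, reading a code from the left reveals the node of each opening token, and hence the moves. A history with start $s$ at position $i$ stops at the opening token of its $(i-s+1)$-th literal. So for distinct histories at one position, neither code is a prefix of the other. For such histories, we write $h\succ h'$ if $h$ has the lexicographically greater code.

\begin{lemma}[Histories and parses]\label{lem:parses}
The complete histories that start at $s$ and read $w[s:i)$ correspond bijectively to the normalized parses $T$ of $E$ on $[s,i)$. The greatest of these histories corresponds to the POSIX parse.
\end{lemma}
\begin{proof}
Extend $T$ to a parse of $\hat E$, counting the sentinels as letters. A nonempty visit has an empty child only if it is a concatenation, because a nonempty repetition has no empty iteration. Consider two consecutive visits to literals $x$ and $y$. They lie in adjacent children of their lowest common ancestor. This ancestor is therefore a concatenation, a star, or a plus, and its child above $x$ visits a turn $f$. Every subtree between the two literals is empty, and so is a template beside the path from $x$ to $f$ or the path from $\nxt(f)$ to $y$. Hence $(x,f,y)$ is a move that appends exactly the tokens between them.

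Conversely, a complete history writes the code of a normalized parse, since every iteration that it opens outside a template contains a literal. The two constructions are mutually inverse. The code of the history is $\code(T)$ between a prefix and a suffix that depend only on $s$ and $i$. The code of one parse is never a proper prefix of that of another, so the orders agree.
\end{proof}

\subsection{The effect of one move}

The \emph{sharing depth} $\lambda(h,h')$ of two histories at one position is the number of tokens $\open(\infty)$ in the longest common prefix of their codes. Their tips have the same ancestors at all depths up to $\lambda(h,h')$. If $h$ has the tip $x$, then $\lambda(h,h)=D(x)$.

\begin{lemma}[Extension]\label{lem:extension}
Let $h\succeq h'$ be histories at position $i$, and let $\mu=(x,f,y)$ and $\mu'=(x',f',y')$ be moves from their tips.
\begin{enumerate}[label=(\roman*),leftmargin=*]
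\item If $(h,f)\ne(h',f')$, then $h\mu\prec h'\mu'$ if and only if $D(f)<D(f')$ and $D(f)\le\lambda(h,h')$. Moreover,
\[
 \lambda(h\mu,h'\mu')=\min\{\lambda(h,h'),\ D(f)-1,\ D(f')-1\}.
\]
\item If $(h,f)=(h',f')$ and $y$ is to the left of $y'$, then $h\mu\succ h'\mu'$ and $\lambda(h\mu,h'\mu')=D(\lca(y,y'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\lambda:=\lambda(h,h')$, $t:=\min\{\lambda,D(f)-1\}$, and $t':=\min\{\lambda,D(f')-1\}$. Of the tokens $\open(\infty)$ in the common prefix, $\mu$ keeps the first $t$ and $\mu'$ keeps the first $t'$. If $t\ne t'$, the new codes first differ at the first such token that only one move keeps, and that move wins.

Suppose that $t=t'$. Then $h\ne h'$, since otherwise $f$ and $f'$ would be ancestors of $x$ of equal depth. The common prefix changes in the same way in both codes. At the first old difference, $h'$ has the smaller token. This token is not $\open(\infty)$, so it is unchanged and at most $\open(i-1)$. The token of $h$ is unchanged or becomes $\open(i)$, so it remains the greater one.

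In both cases the new sharing depth is $\min\{t,t'\}$, and $h'\mu'$ wins exactly if $t<t'$. This inequality is the stated condition.

(ii) The codes agree through the opening token of $z:=\lca(y,y')$. The next tokens are $\mathsf L$ and $\mathsf R$ if $z$ is an alternation, and $\open(\infty)$ and $\open(i)$ if it is a concatenation.
\end{proof}

\subsection{Thread lists}

Let $H$ be a set of histories at one position. For each tip that occurs in $H$, its \emph{thread} is the greatest history in $H$ with that tip. Let $h_1\succ\cdots\succ h_k$ be the threads. The \emph{list} of $H$ consists of their tips $x_1,\dots,x_k$ and the numbers
\[
 \lambda_j:=\lambda(h_j,h_{j+1})\quad(j<k),\qquad\lambda_k:=0.
\]
The algorithm stores lists and never stores codes. In a sorted sequence of strings, the longest common prefix of two members is the shortest of those of the neighboring pairs between them, and is a prefix of all of these. Hence
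\begin{equation}\label{eq:min}
 \lambda(h_j,h_{j'})=\min\{\lambda_j,\dots,\lambda_{j'-1}\}\qquad(j<j').
\end{equation}

\section{Linear-time evaluation of each step}\label{sec:step}

Fix $H$, its list, and a set $Y$ of literals. Let $H\cdot Y$ be the set of all $h\mu$ with $h\in H$ and $\mu$ a move into $Y$. We compute the list of $H\cdot Y$ from the list of $H$.

\subsection{The order of the turns}

For a node $u$, its \emph{owner} $o(u)$ is the least $j$ with $x_j\in\Last(u)$, or $\infty$ if there is none. A turn $f$ is \emph{live} if $o(f)<\infty$. An \emph{extension through} a live turn $f$ is a history $h_{o(f)}\,(x_{o(f)},f,y)$. The \emph{release index} of $f$ is
\[
 \rho(f):=\min\{\,j\ge o(f):\lambda_j<D(f)\,\}.
\]
By~\eqref{eq:min}, for $j\ge o(f)$ we have
\begin{equation}\label{eq:release}
 j\le\rho(f)\iff D(f)\le\lambda(h_{o(f)},h_j).
\end{equation}
In particular, $f$ is an ancestor of $x_j$ whenever $o(f)\le j\le\rho(f)$. Say that $f$ \emph{precedes} $f'$ if $\rho(f)<\rho(f')$, or if $\rho(f)=\rho(f')$ and $D(f)>D(f')$. Live turns with the same release index are ancestors of one literal, so this order is total.

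\begin{lemma}[Order of turns]\label{lem:order}
If $f$ precedes $f'$, then every extension through $f$ is greater than every extension through $f'$. The sharing depth of two such extensions is
\begin{equation}\label{eq:newdepth}
 \min\{D(f)-1,\ D(f')-1,\ \lambda_{\rho(f)},\dots,\lambda_{\rho(f')-1}\}.
\end{equation}
\end{lemma}
\begin{proof}
Take distinct live turns $e,e'$ with $o(e)\le o(e')$. By Lemma~\ref{lem:extension}(i) and~\eqref{eq:release}, the extension through $e'$ wins exactly if $D(e)<D(e')$ and $o(e')\le\rho(e)$.

If $o(e')>\rho(e)$, then $e$ wins, and it precedes $e'$ because $\rho(e')\ge o(e')$. Otherwise both turns are ancestors of $x_{o(e')}$, and the deeper one wins. The release index of each is then the first $j\ge o(e')$ at which $\lambda_j$ is below its depth. So the deeper turn is released no later, and it precedes the other.

For the sharing depth, put $t:=\min\{D(f),D(f')\}-1$. Lemma~\ref{lem:extension}(i) gives the value $\min\{t,\lambda(h_{o(f)},h_{o(f')})\}$. It depends only on the two codes up to their $t$-th tokens $\open(\infty)$. By~\eqref{eq:release}, we may therefore replace $o(f)$ by $\rho(f)$ and $o(f')$ by $\rho(f')$. Now apply~\eqref{eq:min}.
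\end{proof}

\begin{figure}[H]
\centering
\begin{minipage}{.9\linewidth}\small
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\textbf{for} $j=1,\dots,k$\\
\> push the turns $f\in Z$ with $o(f)=j$, in order of increasing depth\\
\> \textbf{while} the stack is nonempty and its top $f$ has $D(f)>\lambda_j$\\
\>\> pop $f$\\
\>\> \textbf{for} each $y\in Y\cap\First(\nxt(f))$ not yet output, from left to right\\
\>\>\> output $y$ with the record $(o(f),f)$
\end{tabbing}
\end{minipage}
\caption{One step. The set $Z$ of turns is chosen in Section~\ref{sec:skeleton}.}
\label{fig:step}
\end{figure}

\begin{lemma}[One stack suffices]\label{lem:stack}
For any set $Z$ of turns, Figure~\ref{fig:step} pops each live $f\in Z$ in round $\rho(f)$, and it pops these turns in order of precedence.
\end{lemma}
\begin{proof}
We show by induction that, after round $j$, the stack holds the turns $f\in Z$ with $o(f)\le j<\rho(f)$, with depths increasing toward the top.

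At the start of round $j$, a turn $f$ on the stack has $o(f)<j\le\rho(f)$, so it is an ancestor of $x_j$. Let $f'$ be a turn with $o(f')=j$, and suppose that $D(f')\le D(f)$. Then $f$ lies on the path from $f'$ to $x_j$. By~\eqref{eq:trans}, $f$ can end $f'$, and hence so can $x_{o(f)}$. This gives $o(f')\le o(f)<j$, a contradiction.

The stack is thus still sorted after the pushes. The inner loop removes exactly the turns deeper than $\lambda_j$, deepest first. These are the turns with release index $j$.
\end{proof}

\subsection{A small set of turns}\label{sec:skeleton}

Let $\lp(z)$ be the deepest ancestor of $z$ that is the body of a star or plus, if there is one. Let $V$ be the set of all nodes $\lca(x,y)$ with $x,y\in\{x_1,\dots,x_k\}\cup Y$. It has fewer than $2(k+|Y|)$ elements if it is nonempty. Let $Z$ consist of the left children of the concatenations in $V$ and the nodes $\lp(z)$ for $z\in V$.

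\begin{lemma}[Correctness of a step]\label{lem:correct}
Figure~\ref{fig:step} outputs the tips of the threads of $H\cdot Y$, best first. If it outputs $y$ with the record $(o(f),f)$, then the thread of $y$ is the extension through $f$ that ends at $y$.
\end{lemma}
\begin{proof}
Let $h\,(x,f,y)$ be the thread of $y$. By Lemma~\ref{lem:extension}(i) with $f'=f$, no greater history of $H$ has its tip in $\Last(f)$. Hence $h=h_{o(f)}$. By the same lemma with $h'=h$, no deeper turn gives a move from $x$ to $y$.

Put $z:=\lca(x,y)\in V$. If $f$ is the left child of a concatenation, that concatenation is $z$. Otherwise $f$ is the body of a star or plus and an ancestor of $z$. By~\eqref{eq:trans}, $(x,\lp(z),y)$ is then a move as well, so $f=\lp(z)$. In both cases $f\in Z$.

By Lemma~\ref{lem:order}, $f$ precedes every other live turn that reaches $y$. By Lemma~\ref{lem:stack}, $y$ is therefore output when $f$ is popped. Conversely, every output literal is a tip in $H\cdot Y$. The output is sorted by Lemmas~\ref{lem:order} and~\ref{lem:extension}(ii).
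\end{proof}

\begin{proposition}[One step]\label{prop:step}
After $O(m)$ preprocessing, the following takes $O(1+k+|Y|)$ time and words. Given the list of $H$, and given its tips and the set $Y$ in left-to-right order, compute the list of $H\cdot Y$, its tips in left-to-right order, and the record of each new thread.
\end{proposition}
\begin{proof}
Preprocess $\hat E$ for $\lp$ and for constant-time lowest common ancestors~\cite{lca}. We may assume that $H$ and $Y$ are nonempty.

\emph{The tree.} Merge the tips with $Y$. The set $V$ consists of these literals and the lowest common ancestors of neighbors in the merged order. The usual stack construction of a Cartesian tree on their depths builds the tree that $\hat E$ induces on $V$ in linear time. Now add the nodes of $Z$ and their images under $\nxt$. The edge from $p$ down to $v$ receives at most two nodes, namely a child of $p$ and $\lp(v)$. At most one node is added above the root of $V$. The resulting tree $U$ is at most binary and has $O(k+|Y|)$ nodes.

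\emph{Owners.} By~\eqref{eq:trans}, the owner of an inner node $u$ of $U$ is the minimum of $o(v)$ over those children $v$ in $U$ that can end $u$. One bottom-up pass computes all owners. One top-down pass then lists the turns of each owner by increasing depth.

\emph{Targets.} When $f$ is popped, search $U$ depth-first from $\nxt(f)$, left child first. Descend from $u$ to a child $v$ only if $v$ can begin $u$, and skip every node already searched in this step. For a skipped node $v$, all of $Y\cap\First(v)$ has been output before. So the search finds exactly the required literals, from left to right, and all searches together take $O(|U|)$ time.

\emph{Sharing depths.} For consecutive outputs with the same turn, use Lemma~\ref{lem:extension}(ii). For different turns, evaluate~\eqref{eq:newdepth} by scanning. The scanned ranges are disjoint, so this takes $O(k+|Y|)$ time in total. Finally, filtering $Y$ gives the new tips in left-to-right order.
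\end{proof}

\subsection{The simulation}\label{sec:simulation}

Let $H_i$ be the set of incomplete histories at position $i$ that have a permitted start $s$ and read $w[s:i)$. Search permits every start, and the other queries permit only $0$. The set of tips of $H_i$ is the state set $S_i$ of the introduction, with $\bos$ as the initial state. Thus $|S_i|\le d+1$.

The list of $H_0$ is $(\bos)$. To obtain the list of $H_{i+1}$, apply Proposition~\ref{prop:step} with $Y$ the set of literals for the letter $w[i]$, or with any subset that contains $S_{i+1}\setminus\{\bos\}$. For search, also append the initial history at $i+1$. It is smaller than all other histories and has sharing depth $0$ with them. Each thread carries its start.

At each position $i$, we also apply the step with $Y=\{\eos\}$. By Lemma~\ref{lem:parses}, the result is the POSIX parse on $[s,i)$ for the least permitted $s$ that gives a match, if there is one. For full matching this is the answer for the current prefix. The other two queries keep a \emph{saved answer}, and replace it whenever the new result starts no later. In every case the answer is held as one record, from which the records of earlier threads lead back through all its moves.

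\section{Captures in bounded space}\label{sec:captures}

It remains to read the captures without keeping all records. Put $b:=c+1$.

\subsection{Summaries}

Give the two halves of a move at position $i$ the \emph{stamps} $2i$ and $2i+1$. For a history and a capture $g$, let $\op(g)$ be the stamp of the last half that appends an opening token of $g$. Define $\cl(g)$ in the same way for closing tokens. Either value is $-1$ if there is no such half. These $2b$ numbers form the \emph{summary} of the history.

\begin{lemma}[Reading a summary]\label{lem:read}
The capture vector of a complete history can be computed from its summary in $O(b)$ time.
\end{lemma}
\begin{proof}
Visits to one node do not nest. So if $g$ is visited, its last visit spans $[\lfloor\op(g)/2\rfloor,\lfloor\cl(g)/2\rfloor)$. Let $p$ be the nearest capture strictly above $g$. If this visit lies within the last visit to $p$, then $\op(g)\ge\op(p)$. Otherwise it lies within an earlier visit to $p$, which closes before the last one opens. A half appends tokens of at most one visit to each node, because its path and its templates cover disjoint parts of $\hat E$. Hence $\op(g)<\op(p)$ in this case. We can now evaluate Definition~\ref{def:vector} from the outer captures inward.
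\end{proof}

A single move can change $\Theta(b)$ entries of a summary. Nevertheless, a batch of moves can be applied in linear time.

\begin{lemma}[Applying a batch]\label{lem:fold}
After $O(m)$ preprocessing, the summary of $h\mu_1\cdots\mu_B$ can be computed from the summary and position of $h$ and the moves $\mu_1,\dots,\mu_B$ in $O(B+b)$ time and words.
\end{lemma}

The proof, in Appendix~\ref{app:fold}, treats each half as a path in the syntax tree and finds the last path through each relevant node.

\subsection{Windows}

Divide the positions into \emph{windows} $W_0,W_1,\dots$ of $b$ consecutive positions each. When $W_\tau$ is finished, choose a \emph{pivot} $p_\tau\in W_\tau$ that minimizes $|S_{p_\tau}|$. \emph{Job $\tau$} computes the summaries of all threads at $p_\tau$. If the saved answer was found during $W_\tau$, the job also computes its capture vector.

For each of these histories, the job follows the records back to $p_{\tau-1}$, or to the start of the history if that is reached first or $\tau=0$. This yields at most $2b$ moves, to which it applies Lemma~\ref{lem:fold}. The time of the job is
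\begin{equation}\label{eq:job}
 O\bigl(b\,(|S_{p_\tau}|+1)\bigr)=O\Bigl(\sum_{i\in W_\tau}(|S_i|+1)\Bigr).
\end{equation}
We run it in $b$ equal slices, one at each position of $W_{\tau+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the simulation of Section~\ref{sec:simulation}, looking up $Y$ in a table indexed by letters. The two steps at a position take $O(d+1)$ time by Proposition~\ref{prop:step}, and so does one slice of a job.

During $W_{\tau+1}$ we keep the tips and records of $W_{\tau-1}$, $W_\tau$, and $W_{\tau+1}$. We also keep the finished summaries at $p_{\tau-1}$, the growing summaries at $p_\tau$, and the capture vector of the last answer that a job has processed. These fit in circular buffers of $O(b(d+1))$ words, which need no initialization. With the preprocessed data, the space is $O(m+dc)$ words.

Suppose that a report is requested during $W_{\tau+1}$. If the answer was found before $W_\tau$, a finished job has computed its vector. Otherwise at most $3b$ records lead from it back to $p_{\tau-1}$ or to its start, and Lemmas~\ref{lem:fold} and~\ref{lem:read} give the vector in $O(b)$ time. During $W_0$ and $W_1$ all records are still available.
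\end{proof}

For the last ingredient, let $\delta(S,a)$ be the set of literals with the letter $a$ that some move reaches from $S$.

\begin{lemma}[Sparse transitions]\label{lem:sparse}
After $O(m)$ preprocessing, and given a nonempty set $S$ in left-to-right order, $\delta(S,a)$ can be listed in that order in $O(|S|\log\log(4+m/|S|)+|\delta(S,a)|)$ time and $O(m)$ words.
\end{lemma}

For the position automaton of an expression built from letters, $\eps$, concatenation, alternation, and star, this is Theorem~3 of Bille and G{\o}rtz~\cite{sparse}. Appendix~\ref{app:plus} reduces our syntax to theirs.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Use the same algorithm with $Y=S_{i+1}\setminus\{\bos\}$. The steps take $O(\Delta)$ time in total by Proposition~\ref{prop:step}, and the jobs take $O(\Delta)$ time by~\eqref{eq:job}. If Lemma~\ref{lem:sparse} supplies the sets, put $s_i:=|S_i|+1$ and $\phi(t):=\log\log(4+t)$. As $\phi$ is concave,
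\[
 \sum_i s_i\,\phi(m/s_i)\le\Delta\,\phi\bigl(m(n+1)/\Delta\bigr),
\]
which gives the stated total. To output the parse, keep all $O(\Delta)$ records, trace the answer back to its start, and expand its moves by Definition~\ref{def:history}.
\end{proof}

\section{How much space is needed?}\label{sec:space}

\subsection{A lower bound for one pass}

\begin{proof}[Proof of Theorem~\ref{thm:space}(i)]
The expression looks up one of $k$ entries, whose number appears only at the end of the text. Over the letters $\mathtt a,\mathtt b,\mathtt t,\#,\$$, put $A:=\mathtt a\mid\mathtt b\mid\mathtt t\mid\#$ and $P:=(\#A^*\$)?$, and let
\[
 E:=A^*\,\#\,\capture{g_1}{\mathtt a^*\mathtt b}\cdots\capture{g_c}{\mathtt a^*\mathtt b}\ \underbrace{(\mathtt tP)\cdots(\mathtt tP)}_{k\text{ copies}}.
\]
Let $q:=\lfloor\sqrt n\rfloor\ge9$. For vectors $z_1,\dots,z_k\in\{0,\dots,q-1\}^c$, put
\[
 u_j:=\mathtt a^{z_{j,1}}\mathtt b\cdots\mathtt a^{z_{j,c}}\mathtt b,
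 \qquad
 u:=\#u_1\mathtt t\,\#u_2\mathtt t^2\cdots\#u_k\mathtt t^k\,\#.
\]
For $1\le j\le k$, the text $u\,\$\,\mathtt t^{k-j}$ has length at most $kcq+(k+1)^2\le n/4+\sqrt n\le n$.

The text contains one $\$$, so exactly one copy of $P$ is nonempty in any full parse. It is the $j$-th copy, since $k-j$ letters $\mathtt t$ follow. The captures are therefore preceded by $\#$ and followed by $\mathtt t^j\#$, which forces them to cover $u_j$. Such a parse exists, and the lengths of its captures reveal $z_j$.

Choose the vectors independently and uniformly, and let $M$ be the memory contents after reading $u$. For every $j$, continuing from $M$ recovers $z_j$ with probability at least $2/3$. By Fano's inequality,
\[
 I(M;z_j)\ge\tfrac23c\log_2q-1\ge\tfrac13c\log_2q.
\]
The $z_j$ are independent, so the entropy of $M$ is at least $\sum_jI(M;z_j)=\Omega(kc\log n)$.
\end{proof}

\subsection{Reading the text again}

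\begin{proof}[Proof of Theorem~\ref{thm:space}(ii)]
For $c=0$ use Theorem~\ref{thm:main}. Otherwise put $q:=\lceil b^{1/r}\rceil\ge2$. A first simulation, without summaries or old records, finds the interval of the answer or fails. Let $h^*$ be the complete history of the answer, and let $N\le n+1$ be its number of moves. A \emph{segment} is a range of consecutive moves of $h^*$ for which we know the tips at both ends. Initially all moves form one segment, from $\bos$ to $\eos$.

\emph{Runs.} A \emph{run} on a segment starts from the list that contains only its first tip. It adds no new starts, and it uses $Y=\{\eos\}$ for the last move of $h^*$. By Proposition~\ref{prop:step}, it computes the lists for the extensions of a prefix of $h^*$. Every prefix of $h^*$ is the greatest history with its tip in the full simulation, and hence also in this smaller set. So the thread that reaches the last tip of the segment follows the moves of $h^*$. A run takes $O(m)$ time per move.

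\emph{Refining the segments.} Cut a segment into at most $q$ parts, as evenly as possible. During one run, each thread carries the index of the thread that it extends at the latest cut. At each cut we store all tips and these indices. Tracing back from the last tip gives the tips of $h^*$ at all cuts, in $O(qm)$ words. Refine all segments in rounds, and stop after the first round $t$ with $q^t\ge b$. There are at most $r$ rounds, each of time $O(mN)$. In the end there are fewer than $qb=O(qm)$ segments, each with at most $\lceil N/b\rceil$ moves.

\emph{Finding the summary.} An \emph{event} is the opening or the closing of a given capture. Initially all $2b$ events are \emph{pending}. Process the segments from right to left. During a run, each thread carries its last move that contains a pending event, with the position of that move. If the thread that follows $h^*$ has no such move, go to the previous segment. Otherwise this move is the last occurrence in $h^*$ of each pending event that it contains. Expand the move in $O(m)$ time, store the stamps of these events, remove them from the pending set, and run the segment again.

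The tokens of a half come from one vertical path and the templates beside it. Before each run we count, in $O(m)$ time and for both kinds of halves, the pending events along every path from the root. Differences of these counts test a move in constant time. Each segment has one unsuccessful run, which costs $O(mN)$ over all segments. There are at most $\min\{2b,N\}$ successful runs, each of time $O(m\lceil N/b\rceil)$, which is again $O(mN)$ in total. Lemma~\ref{lem:read} then gives the vector.
\end{proof}

\section{Related work and scope}\label{sec:related}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Work & Access to the text & Time & Words\\
\midrule
Okui--Suzuki~\cite{os} & forward & $O(nd(d+p))$ after precomputation & $\Omega(d^2)$\\
Borsotti--Trofimovich~\cite{bt} & forward & $O(nm^2t)$ & $O(m^2)$\\
Uezato~\cite{uezato} & backward, rereads & $O(mn)$ & $O(m+\ell)$\\
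\midrule
Theorem~\ref{thm:main} & forward & $O(m+n(d+1))$ & $O(m+dc)$\\
Theorem~\ref{thm:sparse} & forward & $O(m+\Delta\log\log(4+mn/\Delta))$ & $O(m+dc)$\\
Theorem~\ref{thm:space}(ii) & rereads & $O(rmn)$ & $O(m(c+1)^{1/r})$\\
\bottomrule
\end{tabular}
\caption{POSIX submatching for $n\ge1$. As in~\cite{uezato}, $p$ counts capture positions and stars, $t$ counts captures and their enclosing subexpressions, and $\ell$ is the length of the match.}
\label{tab:related}
\end{table}

\paragraph{Forward POSIX matchers.}
Laurikari~\cite{laurikari} attached tags to transitions, and Kuklewicz~\cite{kuklewicz} implemented POSIX in bounded space by comparing the tag histories of threads. Okui and Suzuki~\cite{os} compare two paths by the lowest nesting levels that they reach after diverging, and Borsotti and Trofimovich~\cite{bt} adapt this to Thompson automata. Lemma~\ref{lem:extension} is a form of their comparison rule. What we add is its representation by one list and its linear-time update (Lemmas~\ref{lem:order} and~\ref{lem:stack}).

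\paragraph{The backward scan.}
We take the specification, the depth-first code, and the templates from Uezato~\cite{uezato}. His algorithm ranks continuations by lists of end positions, kept in a trie. His observation that each new position is extreme among the stored ones has a counterpart in the proof of Lemma~\ref{lem:extension}. He also uses stamps and blocks to report captures at all starts. For the \emph{whole} parse tree, his $O(m+\ell)$ words can be much less than the $O(m+\Delta)$ of Theorem~\ref{thm:sparse}, and we do not improve that space bound.

\paragraph{Derivatives and ordered trees.}
A list with sharing depths encodes an ordered tree of unfinished matches. This tree resembles the derivatives that Sulzmann and Lu~\cite{sl} and Tan and Urban~\cite{tu} use for POSIX lexing, pruned so that each literal keeps only its first occurrence. Safra's determinization~\cite{safra} prunes ordered trees in a similar way. We make no claim about the particular simplification functions of~\cite{sl,tu}.

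\paragraph{Sparse simulation and capture storage.}
The density, and the idea of working on the tree induced by the active states, come from Bille and G{\o}rtz~\cite{sparse}. The description of transitions by lowest common ancestors appears there and in earlier work that they cite. Their algorithm decides membership only. Tabulation speeds up dense membership tests by logarithmic factors~\cite{tabulation}, a direction that we do not pursue. Barri\`ere and Pit-Claudel~\cite{bp} study time--space trade-offs for capture registers under the JavaScript rules, and use clocks to reset nested groups. The refinement of segments in Section~\ref{sec:space} is checkpointing in the manner of Hirschberg~\cite{hirschberg}. Bille and G{\o}rtz~\cite{parsing} find an arbitrary accepting path in $O(mn)$ time and $O(m+n)$ space.

\paragraph{Scope.}
Like~\cite{uezato}, we treat neither back-references nor minimal repetition, and interval expressions must be expanded before $m$ is measured. With $r=\lceil\log_2(c+2)\rceil$, Theorem~\ref{thm:space}(ii) gives $O(m)$ words and $O(m(n+1)\log(c+2))$ time. We do not know whether $O(m)$ words and $O(m(n+1))$ time can be achieved together on a read-only text.

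\begin{thebibliography}{99}\small
\bibitem{bp} A.~Barri\`ere and C.~Pit-Claudel. Linear matching of JavaScript regular expressions. \emph{Proc. ACM Program. Lang.} 8(PLDI), Article 201, 2024.
\bibitem{lca} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{LATIN}, 2000.
\bibitem{parsing} P.~Bille and I.~L. G{\o}rtz. From regular expression matching to parsing. \emph{Acta Informatica} 59, 2022.
\bibitem{sparse} P.~Bille and I.~L. G{\o}rtz. Sparse regular expression matching. In \emph{SODA}, 2024. Theorem numbers refer to arXiv:1907.04752.
\bibitem{tabulation} P.~Bille and I.~L. G{\o}rtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.
\bibitem{bt} A.~Borsotti and U.~Trofimovich. Efficient POSIX submatch extraction on nondeterministic finite automata. \emph{Software: Practice and Experience} 51(2), 2021.
\bibitem{cox} R.~Cox. Regular expression matching: the virtual machine approach. Online article, 2009.
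\bibitem{gt} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. Syst. Sci.} 30(2), 1985.
\bibitem{hirschberg} D.~S. Hirschberg. A linear space algorithm for computing maximal common subsequences. \emph{Commun. ACM} 18(6), 1975.
\bibitem{posix} IEEE and The Open Group. \emph{POSIX.1-2024}, Base Definitions, Chapter 9.
\bibitem{kuklewicz} C.~Kuklewicz. Regular expressions: bounded space proposal. Haskell Wiki, 2007.
\bibitem{laurikari} V.~Laurikari. NFAs with tagged transitions, their conversion to deterministic automata and application to regular expressions. In \emph{SPIRE}, 2000.
\bibitem{os} S.~Okui and T.~Suzuki. Disambiguation in regular expression matching via position automata with augmented transitions. In \emph{CIAA 2010}, LNCS 6482, 2011. Technical report version, 2013.
\bibitem{pike} R.~Pike. The text editor sam. \emph{Software: Practice and Experience} 17(11), 1987.
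\bibitem{safra} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, 1988.
\bibitem{sl} M.~Sulzmann and K.~Z.~M. Lu. POSIX regular expression parsing with derivatives. In \emph{FLOPS}, 2014.
\bibitem{tu} C.~Tan and C.~Urban. POSIX lexing with bitcoded derivatives. In \emph{ITP}, 2023.
\bibitem{thompson} K.~Thompson. Regular expression search algorithm. \emph{Commun. ACM} 11(6), 1968.
\bibitem{uezato} Y.~Uezato. Product-linear POSIX parsing. arXiv:2611.34904, 2026.
\end{thebibliography}

\appendix

\section{Applying a batch of moves}\label{app:fold}

We use the following theorem of Gabow and Tarjan~\cite{gt}. Start with each vertex of a given rooted tree on $N$ vertices in its own set. Then any $M$ operations, each of which finds the highest vertex in the set of a vertex or unites the set of a vertex with that of its parent, take $O(N+M)$ time and $O(N)$ words.

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
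Say that a half \emph{crosses} the nodes on its path and \emph{inserts} the nodes whose templates it appends. An opening half opens the captures that it crosses, and a closing half closes them. Either half opens and closes the captures visited by its inserted templates. It suffices to find, for each capture, the last stamp in the batch for each of these three causes, and to take maxima with the old summary.

\emph{Last paths.} Fix a set $Q$ of $O(b)$ nodes in advance. Given $B$ vertical paths in order, we can find the last path through each node of $Q$ in $O(B+b)$ time, as follows. Precompute for each node its deepest ancestor in $Q$, and the tree induced on $Q$ below an artificial root of depth $0$. Process the paths from last to first. From the lower end of a path, repeatedly find the deepest unlabelled ancestor in $Q$. If it is on the path, label it and unite its set with that of its parent. Otherwise go to the next path. This takes $O(B+b)$ set operations.

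With $Q$ the set of captures, this handles the crossings for both kinds of halves.

\emph{Insertions.} We describe opening halves; closing halves are their mirror image. Call $v$ a \emph{site} if it is the right child of a concatenation and the subtree of its sibling contains a capture. The nodes that a half inserts and whose subtrees contain a capture are exactly the siblings of the sites on its path, the top node of the path excepted.

Let $Q$ be the set of sites whose own subtrees contain a capture. Their parents are distinct lowest common ancestors of captures, so $|Q|\le b$. A site strictly above another site contains the sibling of the latter, and so belongs to $Q$. Hence a path that ends at $y$ crosses at most one site outside $Q$, namely the deepest site above $y$, which we precompute. The last-path procedure and one test per half thus give $O(B+b)$ pairs of an inserted node and a stamp. They include the last insertion of every node whose subtree contains a capture.

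\emph{Templates.} Let $K$ consist of the captures and their pairwise lowest common ancestors, so that $|K|<2b$. If the subtree of $v$ contains captures, let $\kappa(v)\in K$ be their lowest common ancestor. Write $u\to v$ if $u$ is nullable and its template visits $v$. For an ancestor $u$ of $v$, this holds exactly if $u$ is nullable and the template rules select every edge between them. One precomputed depth per node therefore tests it in constant time.

The template of $v$ visits a capture $g$ in its subtree exactly if $v\to\kappa(v)$ and $u\to u'$ for all consecutive nodes $u,u'$ of $K$ on the path from $\kappa(v)$ to $g$. For each pair with node $v$ and $v\to\kappa(v)$, write its stamp at $\kappa(v)$, keeping the maximum. Then propagate maxima down the tree induced on $K$, along the edges with $u\to u'$. In $O(B+b)$ time, each capture receives the last stamp at which a template visited it.
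\end{proof}

\section{Sparse transitions with plus}\label{app:plus}

Replacing $e^+$ by $ee^*$ can increase the size exponentially, so we use two expressions instead.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
In $\hat E$, replace each capture by its child, each $e?$ by $e\mid\eps$, and each $\varnothing$ by a \emph{dummy} literal whose letter never occurs in the text. This preserves the transitions between original literals.

Form $E_1$ by replacing every $e^+$ by $e$. Nullability, $\First$, and $\Last$ are unchanged. So $E_1$ has all transitions whose turn is the left child of a concatenation, and it has no new transitions.

Form $E_2$ by replacing every $e^+$ by $e^*$ and every concatenation $e_0e_1$ by $(e_0\,\xi_1)\mid(\xi_0\,e_1)$. Here $\xi_j$ is $\eps$ if $e_j$ was nullable before these replacements, and is a dummy literal otherwise. By induction, the image of each node has the same original literals in $\First$ and $\Last$ as the node itself. No concatenation of $E_2$ has original literals on both sides. Hence the transitions of $E_2$ between original literals are exactly those whose turn is the body of a star or plus.

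Both expressions have size $O(m)$, use only the operators of~\cite{sparse}, and keep the literals in their order. Apply \cite[Theorem~3]{sparse} to each. The two sorted results are subsets of $\delta(S,a)$, and merging them gives $\delta(S,a)$.
\end{proof}

\end{document}
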